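\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\data}{\mathbb{D}_n}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}_\beta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assA}{Assumption (A)}
\newtheorem*{assB}{Assumption (B)}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{\bf Which stationary Gaussian processes are optimal for derivatives?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The simplest way to infer the derivatives of a regression function is to differentiate a Gaussian process (GP) posterior. Whether this plug-in method is optimal has been disputed. In this article, we answer the question for stationary priors on an interval. The contraction rate is governed by two numbers: the effective dimension $N$ and the scaled posterior variance $M$ at an endpoint. For every stationary prior, the squared $L_2$ rate for the $k$-th derivative over a Sobolev ball of smoothness $\beta$ is at least of order $(N^{2k+1}+M^{2k})/n+M^{2k-1}/N^{2\beta-1}$, or else does not tend to zero. This bound is attained under mild conditions. It follows that a fixed kernel with a positive, monotone spectral density can be tuned to the minimax rate if and only if that density decays polynomially in a two-sided sense, as for the Mat\'ern family. No infinitely differentiable kernel of this kind is optimal. The squared exponential kernel can be minimax for the regression function, but no deterministic choice of its amplitude and length scale is minimax for a derivative, and we find the exact logarithmic loss. With a fixed length scale the loss is a power of $n$, even when the amplitude is chosen by empirical or hierarchical Bayes.
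\end{abstract}

\section{Introduction}

Suppose that we observe independent pairs $\data=\{X_i,Y_i\}_{i=1}^n$ with
\begin{equation}
Y_i=f_0(X_i)+\varepsilon_i,\qquad \varepsilon_i\sim N(0,\sigma^2).
\end{equation}
The errors are independent of the covariates, and $\sigma^2$ is known. The covariates have a law $\PP_X$ on $[0,1]$ whose density $p$ is Lipschitz and bounded away from zero. The target of inference is the derivative $f_0^{(k)}$, $k\ge1$.

Under a Gaussian process (GP) prior, the derivatives of the posterior are again Gaussian and are available in closed form. One fit thus yields inference for the function, its slope and its curvature. This plug-in strategy was long regarded with suspicion on heuristic grounds \citep{holsclaw}, and \citet{stein} argued for Mat\'ern kernels over infinitely smooth ones.

\citet{liu22} gave the first positive result for plug-in GPs, building on \citet{liu23}. For kernels with Fourier eigenfunctions and periodic truths, they showed that a single regularization parameter is nearly minimax for all derivative orders. They called this the \emph{nonparametric plug-in property} and left broader classes of kernels open. Other positive results cover B-spline priors \citep{yoo}, kernel ridge regression with kernels of Sobolev type \citep{blanchard,fischer,hou}, and Gaussian series priors in exponential families \citep{dolera}. For the squared exponential kernel with a shrinking length scale, \citet{hou} bound the derivative risk over H\"older balls by the minimax rate times a logarithmic factor, which they do not claim to be necessary. These works give sufficient conditions. To our knowledge, no necessary condition for $L_2$ optimality was known, nor the exact rate for derivatives under the squared exponential kernel.

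In this article, we characterize the plug-in property for stationary priors. Theorem~\ref{thm:rate} gives a lower bound valid for every stationary Gaussian prior and an upper bound of the same order. Theorem~\ref{thm:criterion} turns these into a criterion. In particular, the posterior variance at an endpoint must be comparable to its average over the interval. Theorem~\ref{thm:kernel} identifies the kernels that pass this test. Theorems~\ref{thm:se} and~\ref{thm:tuning} treat the squared exponential kernel, which fails it. Table~\ref{tab} collects the exact rates. Each side of the dispute is therefore right about one class of kernels.

\begin{table}[ht]
\centering
\caption{Best $L_2$ contraction rate for $f_0^{(k)}$, $k\geq1$, over a Sobolev ball of smoothness $\beta>k$. The middle column refers to the best tuning. In the last row $\beta>2k-1/2$; for smaller $\beta$ there is no uniform consistency.}\label{tab}
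\medskip
\begin{tabular}{lll}
\toprule
Kernel & $M$ & Exact rate\\
\midrule
Mat\'ern, $\nu>k$ and $\nu+1/2\ge\beta$ & $N$ & $n^{-\frac{\beta-k}{2\beta+1}}$ (minimax)\\[3pt]
Squared exponential, free length scale & $N\log n$ & $n^{-\frac{\beta-k}{2\beta+1}}(\log n)^{\frac{4k^2-1}{4\beta+2}}$\\[3pt]
Squared exponential, fixed length scale & $N^2$ & $n^{-\frac{\beta-2k+1/2}{2\beta+1}}$\\
\bottomrule
\end{tabular}
\end{table}

The loss comes from the boundary, which periodic models do not have. Boundary effects are classical for splines \citep{rice}. The bias behind the last row of Table~\ref{tab} has the order found by \citet{canuto} for Legendre projections, in line with the flat limit of \citet{barthelme}. See also \citet{karvonen} for recent criticism of the squared exponential kernel. Our starting point is the displacement identity for the resolvent of a convolution operator on an interval, which is classical in filtering and in the theory of Krein systems \citep{kailath,denisov}. From it we derive estimates whose constants do not depend on the kernel. These are related to the inequalities for exponential sums of \citet{erdelyi} and to the universal leverage score bounds of \citet{avron}.

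We use the following notation. The norm $\|\cdot\|_2$ and the inner product $\ip{\cdot}{\cdot}$ are those of $L^2(\PP_X)$. The space $H^t$ consists of the restrictions to $[0,1]$ of the Sobolev space $H^t(\bbR)$, and $\F$ is the unit ball of $H^\beta$. Throughout, $k\geq1$ is an integer, $\beta>k$, and $N_*=n^{1/(2\beta+1)}$. The constants in $\lesssim$ and $\asymp$ depend only on $k,\beta,\sigma,p$, on constants in the hypotheses, and on the kernel when it is explicitly held fixed. For kernels, $K_1\preceq K_2$ means that $K_2-K_1$ is positive semidefinite.

\section{Main results}\label{sec:main}

\subsection{Plug-in posterior under a stationary prior}

As in \citet{liu22}, we write the prior as $f\sim\mathrm{GP}(0,\sigma^2(n\lambda)^{-1}K)$. We take $K(x,x')=K(x-x')$, where $K\in C^{2k}(\bbR)$ is positive semidefinite. Both $K$ and $\lambda>0$ may depend on $n$, so every centered stationary Gaussian prior with $k$ mean-square derivatives is covered. We call these \emph{stationary priors}, and denote the posterior by $\Pi_n(\cdot\mid\data)$.

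A sequence $\epsilon_n$ is a \emph{contraction rate at order} $i$ if, for every $t_n\to\infty$,
\[
\sup_{f_0\in\F}\EE_{f_0}\Pi_n\big(\|f^{(i)}-f_0^{(i)}\|_2>t_n\epsilon_n\mid\data\big)\to0 .
\]
The posterior is \emph{minimax at order} $i$ if this holds for the optimal rate $\epsilon_n=N_*^{i-\beta}=n^{-(\beta-i)/(2\beta+1)}$ \citep{stone}.

Put $G=K/\lambda$, and let $\bbH$ be its reproducing kernel Hilbert space (RKHS) on $[0,1]$. The \emph{equivalent kernel} $\Gamma$ is the reproducing kernel of $\bbH$ under the inner product
\[
B(h,g)=\ip hg+\ip hg_{\bbH}.
\]
We write $\Gamma_y=\Gamma(\cdot,y)$, and use $\Gamma$ also for the integral operator on $L^2(\PP_X)$. If $L_G$ is the integral operator of $G$, then $\Gamma=L_G(I+L_G)^{-1}$, and $\Gamma f$ minimizes $\|f-h\|_2^2+\|h\|_\bbH^2$ over $h\in\bbH$. Let $R=I-\Gamma$, and define
\begin{equation}
N=1+\int_0^1\Gamma(x,x)p(x)\,dx,\qquad M=1+\Gamma(0,0),\qquad b=\sup_{f\in\F}\|Rf\|_2 .
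\end{equation}
Thus $N$ is the effective dimension, up to the added one, and $b$ is the worst-case bias for the regression function. When the empirical distribution of the design is replaced by $\PP_X$, the posterior variance of $f(x)$ is $\sigma^2\Gamma(x,x)/n$. Hence $M/N$ compares the variance at an endpoint with the average variance. We shall see that $N\lesssim M$ always holds.

When $G$ has a spectral density $W$, so that $G(x)=(2\pi)^{-1}\int e^{i\omega x}W(\omega)\,d\omega$, we put
\[
\tau_j=\int_\bbR\omega^{2j}\min\{1,W(\omega)\}\,d\omega .
\]
We call $W$ \emph{monotone} if it is non-increasing on $[0,\infty)$.

\subsection{Posterior contraction for derivatives}

Define $\rho_0=N/n+N^{-2\beta}$ and
\begin{equation}\label{eq:rho}
\rho_i=\frac{N^{2i+1}+M^{2i}}{n}+\frac{M^{2i-1}}{N^{2\beta-1}},\qquad 1\le i\le k.
\end{equation}
The lower bound below needs no assumption on the prior beyond stationarity. The upper bound uses two.

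\begin{assA}
$G$ has a monotone spectral density, and $\tau_k\lesssim N^{2k+1}$.
\end{assA}
\begin{assB}
$b\lesssim N^{-\beta}$.
\end{assB}

Assumption (A) limits the prior mass at frequencies far above $N$. Assumption (B) says that the prior approximates $\F$ as well as its effective dimension allows, since $b\gtrsim N^{-\beta}$ by Lemma~\ref{lem:lower}.

\begin{theorem}\label{thm:rate}
(a) There are $c>0$ and $n_0$, depending only on $k,\beta,\sigma,p$, with the following property. For every $n\ge n_0$ and every stationary prior, some $f_0\in\F$ satisfies
\[
\EE_{f_0}\Pi_n\big(\|f^{(k)}-f_0^{(k)}\|_2^2\ge c\min\{1,\rho_k\}\mid\data\big)\ge1/24 .
\]
In particular, every contraction rate at order $k$ satisfies $\epsilon_n^2\gtrsim\min\{1,\rho_k\}$.

(b) If Assumptions (A) and (B) hold and $\rho_k\to0$, then $\rho_i^{1/2}$ is a contraction rate at order $i$ for each $0\le i\le k$.
\end{theorem}

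The first term of \eqref{eq:rho} comes from the posterior spread and the second from the bias of the posterior mean. When $M\asymp N$, we have $\rho_i\asymp N^{2i}\rho_0$, and the single choice $N\asymp N_*$ is optimal for all orders. This is the mechanism in the periodic examples of \citet{liu22}: a stationary kernel of period one with a uniform design has $M=N$. The endpoint variance does not enter $\rho_0$, so a prior can be optimal for the function and poor for all its derivatives.

\subsection{Characterization of the plug-in property}

\begin{theorem}\label{thm:criterion}
(a) If a sequence of stationary priors is minimax at order $k$, then $M\asymp N\asymp N_*$. If the priors have spectral densities, then also $\tau_k\lesssim N_*^{2k+1}$.

(b) Suppose that the priors have monotone spectral densities and are minimax at order $0$. They are minimax at order $k$ if and only if $M\lesssim N_*$ and $\tau_k\lesssim N_*^{2k+1}$. In that case they are minimax at every order $0,\ldots,k$.
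\end{theorem}

We next fix the kernel and tune only $\lambda$, which is the setting of \citet{liu22}. The criterion then becomes explicit.

\begin{theorem}\label{thm:kernel}
Fix a kernel $K\in C^{2k}(\bbR)$ with a continuous, positive and monotone spectral density $s$. The following are equivalent.
\begin{itemize}
\item[(i)] For some $\beta>k$ and some sequence $\lambda_n$, the posterior is minimax at order $k$.
\item[(ii)] There are $\gamma_2\ge\gamma_1>2k+1$ such that
\[
t^{-\gamma_2}\lesssim s(t\omega)/s(\omega)\lesssim t^{-\gamma_1}\qquad\text{for all }t,\omega\ge1 .
\]
\end{itemize}
Under (ii), for every $\beta\in(k,\gamma_1/2]$, the choice $\lambda_n=s(N_*)$ is minimax at all orders $0,\ldots,k$.
\end{theorem}

The Mat\'ern kernel with $\nu>k$ satisfies (ii) with $\gamma_1=\gamma_2=2\nu+1$. For such kernels the sufficiency part is close to known results on the posterior mean \citep{fischer,hou}. The new content is necessity. Under (ii), $s(\omega)\gtrsim\omega^{-\gamma_2}$ for $\omega\geq1$, so $K$ has only finitely many derivatives. Hence \emph{no infinitely differentiable kernel in this class is minimax for any derivative}, even when $\lambda$ is tuned for that derivative alone.

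\subsection{Exact rates for the squared exponential kernel}

Theorem~\ref{thm:kernel} leaves open whether a vanishing length scale can rescue a smooth kernel. We settle this for $K(x)=\exp(-\theta^2x^2)$. We call $\epsilon_n$ the \emph{best rate} for a family of hyperparameter sequences if it is a contraction rate for one member, and every contraction rate of every member is $\gtrsim\epsilon_n$.

\begin{theorem}\label{thm:se}
(a) Over all deterministic sequences $(\theta_n,\lambda_n)$, the best rate at order $k$ is
\[
n^{-\frac{\beta-k}{2\beta+1}}(\log n)^{\frac{4k^2-1}{4\beta+2}} .
\]
Some such sequence is minimax at order $0$.

(b) Fix $\theta>0$. If $\beta>2k-1/2$, the best rate at order $k$ over all deterministic sequences $\lambda_n$ is $n^{-(\beta-2k+1/2)/(2\beta+1)}$. If $\beta\le2k-1/2$, no contraction rate at order $k$ tends to zero.
\end{theorem}

Logarithmic factors are familiar in upper bounds for rescaled squared exponential priors \citep{vdv}. Part (a) shows that, when both hyperparameters are tuned to $\beta$, they can be removed for the function but not for a derivative. The proof also shows that the best rate requires $N\asymp\{n(\log n)^{2k-1}\}^{1/(2\beta+1)}$, so the best tuning depends on $k$.

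\begin{remark}
All powers between $M\asymp N$ and $M\asymp N^2$ occur. Let $s(\omega)=\exp(-|\omega|^r)$ with $0<r\le1$; the case $r=1$ is the Cauchy kernel. For $\lambda\le e^{-2}$, put $\Omega=\{\log(1/\lambda)\}^{1/r}$. Then $\tau_i\asymp\Omega^{2i+1}$, and Lemmas~\ref{lem:lower} and~\ref{lem:spectral} give $N\asymp\Omega$, $M\asymp N^{1+r}$ and Assumptions (A) and (B). Theorem~\ref{thm:rate} therefore gives the exact rate.
\end{remark}

\subsection{Data-driven tuning}

In practice $\lambda$ is estimated. With a fixed length scale, no method of estimation removes the polynomial loss. Write $\Pi_{n,\lambda}$ for the posterior with parameter $\lambda$.

\begin{theorem}\label{thm:tuning}
Fix $K(x)=\exp(-\theta^2x^2)$. There is $c>0$ such that, for every large $n$, some $f_0\in\F$ satisfies, with probability at least $1/2$,
\[
\inf_{\lambda>0}\Pi_{n,\lambda}\Big(\|f^{(k)}-f_0^{(k)}\|_2\ge c\,n^{-\frac{\beta-k}{2\beta+2k}}\;\Big|\;\data\Big)\ge\frac1{12}.
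\]
\end{theorem}

Since $2k>1$, this rate is slower than the minimax rate by a power of $n$. The infimum covers marginal likelihood, cross-validation and every hyperprior on $\lambda$. In particular, it covers the squared exponential prior in the simulations of \citet{liu22}. This does not conflict with their theorems, which concern other kernels, or with their experiments, which concern particular functions at moderate sample sizes.

\begin{remark}
Our results concern $L_2$ loss in one dimension. The lower bounds are worst-case statements over $\F$, in which the unfavorable function may depend on $n$. We do not claim that the exponent in Theorem~\ref{thm:tuning} is sharp, or that Theorem~\ref{thm:se}(a) extends to every data-driven length scale.
\end{remark}

\section{Non-asymptotic analysis of key quantities}\label{sec:key}

This section states the estimates behind the theorems. Unless a hypothesis is given, they hold for every stationary prior, with constants that do not depend on the prior. Put $q=p'/p$. We write $Rf'$ for $R(f')$ and $Rf(x)$ for $(Rf)(x)$. Complex-valued functions are allowed.

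The first lemma shows that $R$ commutes with differentiation up to two boundary terms and a term of lower order. For a uniform design, \eqref{eq:disp} is the classical displacement identity.

\begin{lemma}\label{lem:disp}
For $f,g\in H^1$,
\begin{gather}
(Rf)'=Rf'-\Gamma(qRf)-p(0)Rf(0)\,\Gamma_0+p(1)Rf(1)\,\Gamma_1,\label{eq:disp}\\
\ip{Rf'}{g}+\ip{Rf}{g'}+\ip{qRf}{Rg}=p(1)Rf(1)\overline{Rg(1)}-p(0)Rf(0)\overline{Rg(0)}.\label{eq:green}
\end{gather}
Moreover, $\sup_x\Gamma(x,x)\lesssim M$, so that $N\lesssim M$, and
\begin{equation}\label{eq:moment}
\int x\,\Gamma_0^2\,p+\int(1-x)\Gamma_1^2\,p+\big\{\Gamma(0,0)-\|\Gamma_0\|_2^2\big\}\lesssim N .
\end{equation}
\end{lemma}

The next lemma is the key step. It produces a function that varies on the scale $1/N$ and whose bias is nonzero at only one of the two endpoints, however large $M$ may be.

\begin{lemma}\label{lem:dual}
There is a real smooth function $g$ with $Rg(0)=1$, $Rg(1)=0$ and $\|g\|_{H^t}\lesssim N^{t-1/2}$ for $0\le t\le\beta+1$. The same holds with the endpoints exchanged. Consequently, for $f\in H^1$,
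\begin{equation}\label{eq:trace}
|Rf(0)|+|Rf(1)|\lesssim N^{1/2}\|Rf\|_2+N^{-1/2}\|Rf'\|_2 .
\end{equation}
\end{lemma}

We now turn to the variance and bias of derivatives. For any $B$-orthonormal basis $\{h_j\}$ of $\bbH$, let
\[
V_i=\int\partial_x^i\partial_y^i\Gamma(x,y)\big|_{y=x}\,p(x)\,dx=\sum_j\|h_j^{(i)}\|_2^2 .
\]
In particular, $V_0=\tr\Gamma=N-1$.

\begin{lemma}\label{lem:lower}
(a) $V_k+1\gtrsim N^{2k+1}+M^{2k}$. If $W$ exists, then $V_i\gtrsim\tau_i$ for $0\le i\le k$.

(b) $b\gtrsim N^{-\beta}$. Moreover, some $f_0\in\F$ satisfies $\|Rf_0\|_2\lesssim N^{-\beta}$ and $\|(Rf_0)^{(k)}\|_2^2\gtrsim M^{2k-1}N^{1-2\beta}$.
\end{lemma}

\begin{lemma}\label{lem:upper}
(a) Under Assumption (A), for $0\le i\le k$ and $h\in\bbH$,
\[
\|h^{(i)}\|_2^2\lesssim M^{2i}B(h,h),\qquad V_i\lesssim N^{2i+1}+M^{2i}.
\]
(b) Under Assumptions (A) and (B), for $1\le i\le k$ and $i\le t\le\beta$,
\[
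\|(Rf)^{(i)}\|_2\lesssim M^{i-1/2}N^{1/2-t}\|f\|_{H^t}.
\]
\end{lemma}

The next lemma transfers these estimates to the random design $X=(X_1,\ldots,X_n)$. Let $\hat f$ be the posterior mean and $\bar f=\EE_{f_0}(\hat f\mid X)$. Define
\[
\hat V_i=\frac n{\sigma^2}\int\|f^{(i)}-\hat f^{(i)}\|_2^2\,d\Pi_n(f\mid\data),\qquad
Z_i=\|\bar f^{(i)}-f_0^{(i)}\|_2^2+\frac{\sigma^2\hat V_i}{n}.
\]
Both depend on the data only through $X$.

\begin{lemma}\label{lem:design}
Let $0\le i\le k$.

(a) With probability at least $3/4$, $\hat V_i\ge V_i/4$.

(b) For $\delta\in(0,1)$, with probability at least $1-\delta-CMN/n$,
\[
\hat V_i\le2V_i,\qquad\|(\bar f-\Gamma f_0)^{(i)}\|_2^2\le\frac{CV_iM}{\delta n}\|Rf_0\|_2^2 .
\]
(c) If $f$ is drawn from the posterior, then
\[
\EE\big(\|f^{(i)}-f_0^{(i)}\|_2^2\mid X\big)\le2Z_i,\qquad
\PP\big(\|f^{(i)}-f_0^{(i)}\|_2^2\ge Z_i/2\mid X\big)\ge1/12 .
\]
\end{lemma}

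By (c), if $Z_i\ge z_n$ with probability at least $1/2$ for some $f_0\in\F$, then every contraction rate at order $i$ satisfies $\epsilon_n^2\gtrsim z_n$. This also applies along subsequences.

Finally, we bound $M$, $N$ and $b$ in terms of the spectral density. The lower bound on $M$ is, up to a constant, the filtering error formula of \citet{yovits}.

\begin{lemma}\label{lem:spectral}
Let $W$ be bounded and monotone, and put $\ell=\max\{1,\log W(0)\}$.

(a) $\int\log(1+W)\,d\omega\lesssim M\lesssim\ell N$.

(b) $N\lesssim\ell+\tau_0$.

(c) If $\Omega\ge1$ and $W(\omega)\gtrsim(\Omega/\max\{1,|\omega|\})^{2\beta}$ for $|\omega|\le\Omega$, then $b\lesssim\Omega^{-\beta}$.
\end{lemma}

\appendix
\section{Proofs}

We prove the theorems first and then the lemmas. The standard facts (F1)--(F6) and one auxiliary lemma are collected in Section~\ref{sec:aux}.

\subsection{Proofs in Section~\ref{sec:main}}

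\begin{proof}[Proof of Theorem~\ref{thm:rate}]
(a) Put $\eta=M^{2k-1}N^{1-2\beta}$, and let $c_1\in(0,1)$ be a small constant. If $V_k/n\ge c_1\min\{1,\rho_k\}$, parts (a) and (c) of Lemma~\ref{lem:design} give the claim for every $f_0$. Assume from now on that $V_k/n<c_1\min\{1,\rho_k\}$.

Lemma~\ref{lem:lower}(a) gives $\rho_k\lesssim(V_k+1)/n+\eta$. If $V_k<1$, it also gives $N,M\lesssim1$, and hence $\eta\gtrsim1$. So $\rho_k\lesssim V_k/n+\eta$ in all cases, and $\rho_k\lesssim\eta$ once $c_1$ is small. Also $MN/n\lesssim M^{2k}/n\lesssim c_1+1/n$.

Take $f_0$ from Lemma~\ref{lem:lower}(b), and apply Lemma~\ref{lem:design}(b) with $\delta=1/4$. For small $c_1$ and large $n$, with probability at least $1/2$,
\[
\|(\bar f-\Gamma f_0)^{(k)}\|_2^2\lesssim V_kMN^{-2\beta}/n\le c_1\eta .
\]
Now $\bar f-f_0=(\bar f-\Gamma f_0)-Rf_0$ and $\|(Rf_0)^{(k)}\|_2^2\gtrsim\eta$. For small $c_1$ we therefore have $Z_k\gtrsim\eta\gtrsim\rho_k$ on this event. Lemma~\ref{lem:design}(c) gives the claim.

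(b) We have $MN/n\lesssim\rho_k\to0$ and $Mb^2\lesssim MN^{-2\beta}\le\rho_k\to0$. By Lemma~\ref{lem:design}(b), uniformly over $\F$,
\[
Z_i\le2\|(Rf_0)^{(i)}\|_2^2+O_P(V_i/n).
\]
This is $O_P(\rho_i)$ by Lemma~\ref{lem:upper}, and by Assumption (B) when $i=0$. We conclude by Lemma~\ref{lem:design}(c) and Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(a) Theorem~\ref{thm:rate}(a) gives $\rho_k\lesssim N_*^{2k-2\beta}=N_*^{2k+1}/n$. The first term of $\rho_k$ yields $N\lesssim N_*$. Since $M\gtrsim N$, the second term yields $N\gtrsim N_*$, and then $M\lesssim N_*$. Lemmas~\ref{lem:lower}(a) and~\ref{lem:design} give $\tau_k\lesssim V_k\lesssim nN_*^{2k-2\beta}=N_*^{2k+1}$.

(b) Necessity is part (a). Conversely, assume the two bounds. Then $MN/n\lesssim N_*^2/n\to0$. Choose $f_0\in\F$ with $\|Rf_0\|_2\ge b/2$. By Lemma~\ref{lem:design}(b), $\|\bar f-\Gamma f_0\|_2=o_P(b)$, so $Z_0\ge b^2/16$ with probability tending to one. Minimaxity at order $0$ forces $b\lesssim N_*^{-\beta}$, and Lemma~\ref{lem:lower}(b) then gives $N\gtrsim N_*$. Thus $M\asymp N\asymp N_*$ and Assumptions (A) and (B) hold. Theorem~\ref{thm:rate}(b) applies with $\rho_i\asymp N_*^{2i-2\beta}$.
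\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Assume (i), and note that $W=s/\lambda_n$. By Theorem~\ref{thm:criterion}(a), $M\asymp N\asymp N_*$ and $\tau_k\lesssim N_*^{2k+1}$. Since $N-1\le\tr L_G=K(0)/\lambda_n$, we have $\lambda_n\to0$. Lemma~\ref{lem:spectral}(a) and monotonicity give
\begin{equation}\label{eq:logW}
\omega\log\{1+W(\omega)\}\lesssim N_*\qquad\text{for all }\omega>0 .
\end{equation}
For each fixed $\omega$, $\log\{1+W(\omega)\}/\ell\to1$ because $s(\omega)>0$. As $\omega$ is arbitrary, \eqref{eq:logW} implies $\ell=o(N_*)$. Lemma~\ref{lem:spectral}(b) now gives $\tau_0\gtrsim N_*$. For $0<a<1$, splitting the integral at $aN_*$ and $N_*/a$ yields
\[
\tau_0\le2aN_*+2a^{-1}N_*W(aN_*)+(a/N_*)^{2k}\tau_k .
\]
Hence $W(aN_*)\gtrsim1$ for a small fixed $a$ and all large $n$.

Given a large $\omega$, let $n$ be the least integer with $aN_*\ge2\omega$. Then $N_*\asymp\omega$, and by \eqref{eq:logW}, $1\lesssim W(2\omega)\le W(\omega)\lesssim1$. It follows that
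\[
s(\omega)\lesssim s(2\omega),\qquad F(\omega):=\int_\omega^\infty u^{2k}s(u)\,du\lesssim\lambda_n\tau_k\lesssim\omega^{2k+1}s(\omega).
\]
By continuity and positivity, the resulting bounds on $s$ and $F$ hold for all $\omega\ge1$. Iterating the first gives the lower bound in (ii). The second reads $F(\omega)\le-C\omega F'(\omega)$, so $F(t\omega)\le t^{-1/C}F(\omega)$ for $t\geq1$. Together the two give $F(\omega)\asymp\omega^{2k+1}s(\omega)$. The upper bound in (ii) follows with $\gamma_1=2k+1+1/C$.

Conversely, assume (ii), and let $k<\beta\le\gamma_1/2$, $\lambda_n=s(N_*)$ and $l=\lceil\gamma_2/2\rceil$. Then
\[
\Big(\frac{N_*}{\max\{1,|\omega|\}}\Big)^{2\beta}\lesssim W(\omega)\lesssim\Big(\frac{N_*}{|\omega|}\Big)^{2l}\quad(|\omega|\le N_*),\qquad
W(\omega)\lesssim\Big(\frac{N_*}{|\omega|}\Big)^{\gamma_1}\quad(|\omega|>N_*).
\]
So $\tau_k\lesssim N_*^{2k+1}$. Lemma~\ref{lem:spectral}(c) gives $b\lesssim N_*^{-\beta}$, and Lemma~\ref{lem:lower}(b) gives $N\gtrsim N_*$.

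To bound $M$, take the minimal extension of $h\in\bbH$ in (F1), and split it at frequency $N_*$ into a low part $h_1$ and a high part $h_2$. The bounds on $W$ give
\[
\|h_1^{(l)}\|_2\lesssim N_*^l\|h\|_\bbH,\qquad\|h_2\|_2\lesssim\|h\|_\bbH,\qquad|h_2(0)|^2\lesssim N_*\|h\|_\bbH^2 .
\]
Applying (F3) to $h_1$ with $t=N_*$ yields $|h(0)|^2\lesssim N_*B(h,h)$. Thus $M\lesssim N_*$, and so $M\asymp N\asymp N_*$. Theorem~\ref{thm:rate}(b) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:se}]
(b) By Lemma~\ref{lem:flat}, Assumptions (A) and (B) hold and $M\asymp N^2$. Therefore
\[
\rho_k\asymp N^{4k}/n+N^{4k-1-2\beta}.
\]
If $\beta\le2k-1/2$, this is bounded away from zero. Otherwise its smallest order is $N_*^{4k-1-2\beta}$, attained when $N\asymp N_*$. By Lemma~\ref{lem:flat}, this order of $N$ is obtained by choosing $\lambda$ so that $w_{\lceil N_*\rceil}=1$. Both claims follow from Theorem~\ref{thm:rate}.

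(a) Here $W(\omega)=\sqrt\pi(\lambda\theta)^{-1}\exp\{-\omega^2/(4\theta^2)\}$. When $W(0)\ge e$, put $\Omega=2\theta\sqrt\ell$. Then
\begin{equation}\label{eq:gauss}
W(\omega)=\exp\{\ell(1-\omega^2/\Omega^2)\},\qquad\tau_i\asymp\Omega^{2i+1},\qquad\int\log(1+W)\gtrsim\Omega\ell .
\end{equation}

For the upper bound, choose $(\theta,\lambda)$ so that $\ell=2\log n$ and $\Omega\in[N_*,N_*\log n]$. For large $n$, we have $W\ge n^{3/2}\ge\Omega^{2\beta}$ on $[-\Omega/2,\Omega/2]$. Lemmas~\ref{lem:lower} and~\ref{lem:spectral} give $N\asymp\Omega$, $M\asymp\Omega\log n$ and Assumptions (A) and (B). Hence
\begin{equation}\label{eq:serho}
\rho_k\asymp N^{2k+1}/n+N^{2k-2\beta}(\log n)^{2k-1}.
\end{equation}
By Theorem~\ref{thm:rate}(b), $\Omega=N_*$ is minimax at order $0$, and $\Omega=\{n(\log n)^{2k-1}\}^{1/(2\beta+1)}$ gives the stated rate at order $k$. The latter choice minimizes the order of the right side of \eqref{eq:serho}.

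For the lower bound, let $\epsilon_n$ be a contraction rate at order $k$ for an arbitrary sequence $(\theta_n,\lambda_n)$. Put $\delta=(\beta-k)/(2\beta+1)$. It suffices to consider those $n$ with $\epsilon_n^2\le n^{-\delta}$, since for the others the bound is trivial. For such $n$, Theorem~\ref{thm:rate}(a) gives $\rho_k\lesssim\epsilon_n^2\le n^{-\delta}$. Therefore $N\gtrsim n^{c}$ for some $c>0$, and $MN/n\lesssim n^{-\delta}$. We claim that
\begin{equation}\label{eq:claim}
M\gtrsim N\log n .
\end{equation}
This bounds $\rho_k$ below by the right side of \eqref{eq:serho}, and so finishes the proof.

If $\theta\le1$, \eqref{eq:claim} follows from Lemma~\ref{lem:flat}. Let $\theta>1$. Choose a polynomial $f_0$ of degree at most $k$ with $\|f_0\|_{H^\beta}=1$ and $P_1Rf_0=0$, where $P_1$ is the projection in (F2). This imposes $k$ linear constraints on $k+1$ coefficients. Since $R=(I+L_G)^{-1}$ and $\|L_G\|\lesssim e^\ell$, we have $\|Rf_0\|_2\gtrsim e^{-\ell}$. By Lemma~\ref{lem:design}(b), $\|\bar f-\Gamma f_0\|_2\le\|Rf_0\|_2/2$ with probability at least $1/2$ for large $n$. On this event, (F2) gives
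\[
\|\bar f^{(k)}-f_0^{(k)}\|_2\gtrsim\|(I-P_1)(\bar f-f_0)\|_2\ge\|Rf_0\|_2/2\gtrsim e^{-\ell}.
\]
Thus $e^{-\ell}\lesssim\epsilon_n$, and so $\ell\gtrsim\log n$. Now \eqref{eq:gauss} and Lemma~\ref{lem:spectral} give $N\lesssim\max\{\Omega,\ell\}$ and
\[
M\gtrsim\Omega\ell\gtrsim N\min\{\Omega,\ell\}.
\]
If $\Omega\ge\ell$, this proves \eqref{eq:claim}. If $\Omega<\ell$, then $\ell\gtrsim N\gtrsim n^c$, so $\Omega\ge2\sqrt\ell\gtrsim\log n$, and \eqref{eq:claim} follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tuning}]
Let $m=\lceil n^{1/(2\beta+2k)}\rceil$. In the notation of Lemma~\ref{lem:flat}, define $\lambda_*$ by $w_m=1$, and let $w_j$ and $\bbH$ refer to $\lambda_*$. For large $n$, $w_j\le2^{m-j}$ when $j\ge m$. By (F5), it suffices to show that, with probability at least $1/2$, the posterior mean of $\|f^{(k)}-f_0^{(k)}\|_2^2$ is $\gtrsim m^{2k-2\beta}$ for all $\lambda$ simultaneously.

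\emph{Case $\lambda\le\lambda_*$.} The posterior covariance increases as $\lambda$ decreases. Apply Lemmas~\ref{lem:flat}, \ref{lem:lower}(a) and~\ref{lem:design}(a) at $\lambda_*$. With probability at least $3/4$, all these posteriors satisfy $\hat V_k/n\gtrsim m^{4k}/n\asymp m^{2k-2\beta}$.

\emph{Case $\lambda\ge\lambda_*$.} The posterior mean minimizes $n^{-1}\sum_i\{Y_i-h(X_i)\}^2+(\lambda/\lambda_*)\|h\|_\bbH^2$. Hence $\|\hat f\|_\bbH^2\le n^{-1}\sum_iY_i^2$, which is $\lesssim1$ with probability at least $3/4$. In the expansion \eqref{eq:series} of $\hat f$, the terms with $j>2m$ then contribute at most
\[
C\Big(\sum_{j>2m}j^{2k}w_j\Big)^{1/2}\lesssim m^k2^{-m/2}
\]
to $\|\hat f^{(k)}\|_\infty$. The $k$-th derivative of the remaining terms lies in a fixed space $E$ of dimension at most $2m+1$. The real trigonometric polynomials with frequencies $2\pi j$, $m\le j\le2m$, form a space of dimension $2m+2$. Choose $f_0$ in this space with $\|f_0\|_{H^\beta}=1$ and $f_0^{(k)}\perp E$. By (F4), $\|f_0^{(k)}\|_2\gtrsim m^{k-\beta}$. Therefore $\|\hat f^{(k)}-f_0^{(k)}\|_2\gtrsim m^{k-\beta}$ for all $\lambda\ge\lambda_*$.
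\end{proof}

\subsection{Proofs in Section~\ref{sec:key}}

\begin{proof}[Proof of Lemma~\ref{lem:disp}]
Let $e=Rf$, so that $e+L_Ge=f$ and $e\in H^1$. Stationarity and integration by parts give
\[
(L_Ge)'=L_G(e'+qe)+p(0)e(0)G(\cdot)-p(1)e(1)G(\cdot-1).
\]
Differentiate the equation for $e$ and apply $R$. Since $RL_G=\Gamma$ and $R[G(\cdot-y)]=\Gamma_y$, this gives \eqref{eq:disp}. Substituting \eqref{eq:disp} into
\[
\ip{e'}g+\ip e{g'}+\ip{qe}g=p(1)e(1)\overline{g(1)}-p(0)e(0)\overline{g(0)}
\]
gives \eqref{eq:green}.

Next apply \eqref{eq:disp} to $f=G(\cdot-y)$, for which $Rf=\Gamma_y$ and $Rf'=-\partial_y\Gamma_y$. With $v(x)=\Gamma(x,x)$, we obtain
\begin{equation}\label{eq:diag}
v'(x)=-\ip{q\Gamma_x}{\Gamma_x}-p(0)\Gamma_0(x)^2+p(1)\Gamma_1(x)^2 .
\end{equation}
Note that $\|\Gamma_x\|_2^2\le B(\Gamma_x,\Gamma_x)=v(x)$. Multiply \eqref{eq:diag} by $xp(x)$ and integrate by parts. This yields
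\[
p(1)\Big\{v(1)-\|\Gamma_1\|_2^2+\int(1-x)\Gamma_1^2\,p\Big\}+p(0)\int x\,\Gamma_0^2\,p=O(N).
\]
The difference $v(1)-\|\Gamma_1\|_2^2$ and both integrals are nonnegative. Together with the mirror identity, obtained with the multiplier $(1-x)p(x)$, this proves \eqref{eq:moment}.

For $p=1$, \eqref{eq:diag} and symmetry give $v(x)\le v(0)+\|\Gamma_1\|_2^2\le2v(0)$. The bound $\sup v\lesssim M$ for general $p$ follows from (F1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
For $j\in\mathbb Z$, let $E_j(x)=e^{2\pi ijx}$ and $f_j=(1-x)E_j$. Put $z_j=Rf_j(0)$ and $y_j=Rf_j(1)=-\ip{f_j}{\Gamma_1}$. Parseval's identity gives $\sum_j|\ip{f_j}u|^2\lesssim\int(1-x)^2|u|^2p$ for every $u$. Apply this to $\Gamma_1$, using \eqref{eq:moment}, and to the eigenfunctions of $\Gamma$. We get
\[
\sum_j|y_j|^2\lesssim N,\qquad\sum_j\|\Gamma f_j\|_2^2\lesssim\tr\Gamma^2\le N .
\]
Now use \eqref{eq:green} with $f=g=f_j$. Since $f_j'=2\pi ijf_j-E_j$ and $R$ is self-adjoint, the terms containing $2\pi ij$ cancel. Hence
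\[
p(0)|z_j|^2-p(1)|y_j|^2=2\operatorname{Re}\ip{E_j}{Rf_j}-\ip{qRf_j}{Rf_j}.
\]
Replacing $Rf_j$ by $f_j$ on the right costs $O(\|\Gamma f_j\|_2)$, and leaves $\int\{2(1-x)p-(1-x)^2p'\}\,dx=p(0)$. Summing over $|j|\le J$,
\[
\sum_{|j|\le J}|z_j|^2=2J+1+O\big(N+\sqrt{JN}\big).
\]
Let $J=\lceil CN\rceil$ with $C$ large, and put $g_0=\sum_{|j|\le J}\bar z_jf_j$. This function is real because $z_{-j}=\bar z_j$. By the last display, the Cauchy--Schwarz inequality and (F4),
\[
J\le Rg_0(0)\le3J,\qquad|Rg_0(1)|\le J/2,\qquad\|g_0\|_{H^t}\lesssim J^{t+1/2}.
\]
The mirror construction gives $g_1$ with the endpoints exchanged. The $2\times2$ matrix of endpoint values of $Rg_0$ and $Rg_1$ has an inverse of norm $O(1/J)$. Linear combinations of $g_0$ and $g_1$ thus give the two required functions. Inserting them as $g$ in \eqref{eq:green}, and using $\|Rg\|_2\le\|g\|_2$, proves \eqref{eq:trace}.
\end{proof}

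\begin{proof}[Proof of Lemma~\ref{lem:lower}]
(a) Apply (F2) to a $B$-orthonormal basis and sum. Since $0\le\Gamma\le I$,
\[
N-1\le\tr(P_m\Gamma)+Cm^{-2k}V_k\le km+Cm^{-2k}V_k .
\]
Taking $m=\lfloor(N-1)/(2k)\rfloor$ gives $V_k\gtrsim N^{2k+1}$ when $N\ge2k+1$.

Next, $\Gamma_0(0)=B(\Gamma_0,\Gamma_0)=M-1$ and $\|\Gamma_0\|_2^2\le M$. For large $M$, \eqref{eq:spike} gives $\|\Gamma_0^{(k)}\|_2^2\gtrsim M^{2k+1}$. So $V_k\ge\|\Gamma_0^{(k)}\|_2^2/B(\Gamma_0,\Gamma_0)\gtrsim M^{2k}$.

Finally, the restriction $h$ of a function $u$ on $\bbR$ satisfies $B(h,h)\lesssim\int|\hat u|^2(1+1/W)$. By (F1), $\Gamma$ dominates a constant multiple of the stationary kernel with spectral density $W/(1+W)$. This gives $V_i\gtrsim\tau_i$.

(b) Let $m=\lceil N\rceil$. The operator $\Gamma$ has fewer than $2m$ eigenvalues above $1/2$. By counting dimensions, there is a real trigonometric polynomial $f\ne0$ of degree at most $(k+2)m$ that is orthogonal to the corresponding eigenfunctions and satisfies $P_mRf=0$. By this choice, (F2) and (F4),
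\[
\|f\|_2/2\le\|Rf\|_2\le\|f\|_2,\qquad\|(Rf)^{(k)}\|_2\gtrsim N^k\|f\|_2,\qquad\|f\|_{H^\beta}\lesssim N^\beta\|f\|_2 .
\]
After normalization, this proves $b\gtrsim N^{-\beta}$. It also proves the second claim when $M\le C_1N$, for any fixed $C_1$.

Now let $M>C_1N$ with $C_1$ large, and take $g$ from Lemma~\ref{lem:dual}. With $w=\Gamma(qRg)$, identity \eqref{eq:disp} gives
\[
u:=p(0)\Gamma_0+w=Rg'-(Rg)'.
\]
We have $B(w,w)=\ip{qRg}w\lesssim B(w,w)^{1/2}$. So $\|w\|_2\lesssim1$ and $|w(0)|\lesssim M^{1/2}$. By \eqref{eq:moment}, $M-CN\le\|\Gamma_0\|_2^2\le M$. Therefore $\|u\|_2^2\asymp M$ and $u(0)\asymp M$. It follows that $\|u^{(k-1)}\|_2\gtrsim M^{k-1/2}$, directly if $k=1$ and by \eqref{eq:spike} if $k\ge2$.

Apply the second inequality of (F3) to $Rg'$ with $t=N$, and use $\|Rg'\|_2\lesssim N^{1/2}$. This gives
\[
M^{k-1/2}\lesssim\|(Rg)^{(k)}\|_2+N^{-1}\|(Rg')^{(k)}\|_2+N^{k-1/2},
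\]
with a constant that does not depend on $C_1$. For large $C_1$ the last term can be absorbed. So one of $f=g$ and $f=g'/N$ satisfies $\|(Rf)^{(k)}\|_2\gtrsim M^{k-1/2}$. In both cases $\|f\|_2\lesssim N^{-1/2}$ and $\|f\|_{H^\beta}\lesssim N^{\beta-1/2}$. Take $f_0=cN^{1/2-\beta}f$ with $c$ small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
(a) By (F1), we may assume $p=1$.

\emph{Step 1.} Suppose that the spectral measure of $G$ has finitely many atoms, all in $[-\Omega,\Omega]$. The complexification of $\bbH$ is spanned by the corresponding exponentials, which are orthogonal for $\ip\cdot\cdot_\bbH$. Differentiation $\partial$ acts on this space, is skew-adjoint for $\ip\cdot\cdot_\bbH$, and has eigenvalues in $i[-\Omega,\Omega]$. With adjoints and norms taken with respect to $B$, integration by parts gives
\[
\partial+\partial^*=\Gamma_1\otimes\Gamma_1-\Gamma_0\otimes\Gamma_0,\qquad\|\partial+\partial^*\|_\HS^2\le2M^2 .
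\]
By Schur's theorem, $\partial=\Lambda+U$ in some $B$-orthonormal basis, where $\Lambda$ is diagonal and $U$ is strictly upper triangular. The entries of $\Lambda$ are imaginary, so $U+U^*=\partial+\partial^*$. Hence $\|U\|_\HS\le M$ and $\|\partial\|\le\Omega+M$. Telescoping gives $\|\partial^i-\Lambda^i\|_\HS\le iM(\Omega+M)^{i-1}$. The inclusion of $(\bbH,B)$ in $L^2$ has norm at most $1$ and Hilbert--Schmidt norm at most $N^{1/2}$. Therefore
\begin{equation}\label{eq:band}
\|h^{(i)}\|_2^2\le(\Omega+M)^{2i}B(h,h),\qquad V_i^{1/2}\le\Omega^iN^{1/2}+iM(\Omega+M)^{i-1}.
\end{equation}

\emph{Step 2.} Any symmetric finite measure on $[-\Omega,\Omega]$ is a weak limit of symmetric finitely supported ones. Along such a sequence, $G$ converges uniformly on $[-1,1]$ with all its derivatives. The same is true of $\Gamma$ on $[0,1]^2$, because $\Gamma(x,y)=G(x-y)-\ip{RG(\cdot-y)}{G(\cdot-x)}$. The two bounds in \eqref{eq:band} concern the norm and the trace of the integral operator with kernel $\partial_x^i\partial_y^i\Gamma$. They therefore hold for every spectral measure on $[-\Omega,\Omega]$.

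\emph{Step 3.} Under Assumption (A), monotonicity gives $\omega^{2k+1}\min\{1,W(\omega)\}\lesssim\tau_k\lesssim N^{2k+1}$ for $\omega>0$. So there is $\Omega\asymp N$ with $W(\omega)\le(\Omega/|\omega|)^{2k+1}$ for $|\omega|\ge\Omega$. Split $G=G^\lo+G^\hi$ at frequency $\Omega$. Every $h\in\bbH$ can be written as $h_1+h_2$ with $\|h\|_\bbH^2=\|h_1\|_{\bbH^\lo}^2+\|h_2\|_{\bbH^\hi}^2$. The bound on $W$ gives $\|h_2^{(i)}\|_2\le\Omega^i\|h_2\|_{\bbH^\hi}$ for $0\le i\le k$. The case $i=0$ implies
\[
B^\lo(h_1,h_1)+\|h_2\|_{\bbH^\hi}^2\le3B(h,h).
\]
By (F1), $\Gamma^\lo\preceq\Gamma\preceq3(\Gamma^\lo+G^\hi)$. Apply \eqref{eq:band} to $G^\lo$ and use $\Omega\lesssim N\lesssim M$. This gives $\|h^{(i)}\|_2^2\lesssim M^{2i}B(h,h)$ and
\[
V_i\lesssim N^{2i+1}+M^{2i}+\int_{|\omega|>\Omega}\omega^{2i}W(\omega)\,d\omega .
\]
The last integral is at most $\Omega^{2i-2k}\tau_k\lesssim N^{2i+1}$.

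(b) Interpolating between $\|R\|\le1$ and Assumption (B) gives $\|Rf\|_2\lesssim N^{-t}\|f\|_{H^t}$ for $0\le t\le\beta$. Let $t\ge1$ and $\|f\|_{H^t}=1$. By \eqref{eq:trace}, $|Rf(0)|+|Rf(1)|\lesssim N^{1/2-t}$. Hence \eqref{eq:disp} reads $(Rf)'=Rf'+u$, where $u\in\bbH$ and $B(u,u)^{1/2}\lesssim M^{1/2}N^{1/2-t}$. By part (a),
\[
\|(Rf)^{(i)}\|_2\lesssim\|(Rf')^{(i-1)}\|_2+M^{i-1/2}N^{1/2-t}.
\]
The first term on the right is $\lesssim N^{1-t}$ if $i=1$. If $i\ge2$, it is $\lesssim M^{i-3/2}N^{3/2-t}$ by induction on $i$. Since $N\lesssim M$, the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
We work in the Hilbert space $(\bbH,B)$. Let $\PP_n$ be the empirical measure of the design. Define operators $T$ and $Q_i$ by
\[
B(Th,g)=\PP_n(hg)+\ip hg_\bbH,\qquad B(Q_ih,g)=\ip{h^{(i)}}{g^{(i)}}.
\]
Then $T$ is positive and invertible, $\EE T=I$ and $\tr Q_i=V_i$. Gaussian conjugacy gives
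\[
\hat f=T^{-1}\Big(\frac1n\sum_jY_j\Gamma_{X_j}\Big),\qquad\hat V_i=\tr(Q_iT^{-1}).
\]

(a) The Cauchy--Schwarz inequality gives $V_i^2\le\tr(Q_iT^{-1})\tr(Q_iT)$. Since $\EE\tr(Q_iT)=V_i$, Markov's inequality proves the claim.

(b) The operator $T-I$ is the centered average of the $\Gamma_{X_j}\otimes\Gamma_{X_j}$. By Lemma~\ref{lem:disp},
\[
\EE\|T-I\|_\HS^2\le n^{-1}\int\Gamma(x,x)^2p\lesssim MN/n .
\]
Put $e=Rf_0$. The equations defining $\bar f$ and $\Gamma f_0$ give $T(\bar f-\Gamma f_0)=\xi$, where $\xi$ is the centered average of the $e(X_j)\Gamma_{X_j}$. Moreover,
\[
\EE B(\xi,\xi)\le n^{-1}\int e(x)^2\,\Gamma(x,x)\,p\lesssim M\|e\|_2^2/n .
\]
On the event $\|T-I\|\le1/2$, we have $\hat V_i\le2V_i$ and $\|(\bar f-\Gamma f_0)^{(i)}\|_2^2\le4V_iB(\xi,\xi)$. Two applications of Markov's inequality finish the proof.

(c) Given $X$, the function $f^{(i)}-f_0^{(i)}$ is Gaussian. It is the sum of its mean and the $i$-th derivatives of the independent centered terms $f-\hat f$ and $\hat f-\bar f$. The covariance operator of $\hat f-\bar f$ is at most $\sigma^2T^{-1}/n$, because $\PP_n(h^2)\le B(Th,h)$. The conditional mean of $\|f^{(i)}-f_0^{(i)}\|_2^2$ thus lies in $[Z_i,2Z_i]$. Now apply (F5).
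\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
For (a) and (b) we may assume $p=1$, by (F1).

(a) Let $L_t$ be the operator with kernel $G(x-y)$ on $L^2[0,t]$, and put $d(t)=\log\det(I+L_t)$. By the classical formula for the derivative of a Fredholm determinant \citep{gohberg}, $d'(t)$ is the value at $(t,t)$ of the kernel of $L_t(I+L_t)^{-1}$. By symmetry, this is the value at $(0,0)$ of the equivalent kernel for $[0,t]$, which is non-increasing in $t$. Thus $d$ is concave, $d(0)=0$, and
\[
\lim_{t\to\infty}d(t)/t\le d'(1)=M-1\le d(1).
\]
Let $\{\psi_j\}$ be an orthonormal eigenbasis of $L_t$, extended by zero to $\bbR$. The eigenvalues are $(2\pi)^{-1}\int W|\hat\psi_j|^2$, and $\sum_j|\hat\psi_j(\omega)|^2=t$. Jensen's inequality gives $d(t)\ge(t/2\pi)\int\log(1+W)$, which proves the lower bound. For the upper bound, use $\|L_1\|\le e^\ell$ and $\log(1+a)\le\{1+\log(1+a)\}a/(1+a)$ for $a\ge0$. These give $d(1)\lesssim\ell N$.

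(b) Let $\Omega=\sup\{\omega\ge0:W(\omega)\ge1\}$, with $\Omega=0$ if the set is empty. Then $\tau_0=2\Omega+\int_{|\omega|>\Omega}W$. Let $P$ project onto the polynomials of degree less than $j=\lceil4\Omega+\ell\rceil$. Since $\Gamma\le I$ and $\Gamma\le L_G$,
\[
N-1\le j+\frac1{2\pi}\int\|(I-P)e^{i\omega\cdot}\|_2^2\,W(\omega)\,d\omega .
\]
For $|\omega|\le\Omega$, Taylor expansion at $1/2$ bounds the norm by $(\Omega/2)^j/j!\le e^{-j}$. These frequencies contribute at most $\Omega e^{\ell-2j}\le1$. The others contribute at most $\tau_0$.

(c) Extend $f\in\F$ to $\bbR$ with bounded $H^\beta$ norm, and let $h$ be its part with frequencies in $[-\Omega,\Omega]$. By (F1), $\|f-h\|_2^2+\|h\|_\bbH^2\lesssim\Omega^{-2\beta}$. The minimizing property of $\Gamma f$ gives the claim.
\end{proof}

\subsection{Auxiliary technical results}\label{sec:aux}

We have used the following standard facts.

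\begin{itemize}
\item[(F1)] \citep{aronszajn} If $\|h\|_{K_1}^2\le C\|h\|_{K_2}^2$ for all $h$ in the RKHS of $K_2$, then $K_2\preceq CK_1$, and conversely. The squared RKHS norm for $K_1+K_2$ is the minimum of $\|h_1\|_{K_1}^2+\|h_2\|_{K_2}^2$ over $h=h_1+h_2$. Hence $\Gamma$ increases with $G$, and replacing $p$ by $1$ changes $B$, $\Gamma(x,x)$, $N$, $M$ and $V_i$ by bounded factors. If $W$ exists, $\|h\|_\bbH^2$ is the minimum of $(2\pi)^{-1}\int|\hat u|^2/W$ over the extensions $u$ of $h$ to $\bbR$.

\item[(F2)] Let $P_m$ be the orthogonal projection in $L^2(\PP_X)$ onto the piecewise polynomials of degree less than $k$ on $m$ equal subintervals. It has rank $km$, and $\|h-P_mh\|_2\lesssim m^{-k}\|h^{(k)}\|_2$.

\item[(F3)] For integers $l\ge1$ and all $t\ge1$, with constants depending on $l$,
\[
\|u\|_\infty^2\lesssim t\|u\|_2^2+t^{1-2l}\|u^{(l)}\|_2^2,\qquad\|u^{(l-1)}\|_2\lesssim t^{l-1}\|u\|_2+t^{-1}\|u^{(l)}\|_2 .
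\]
Take $t$ to be a small multiple of $M$ in the first inequality. For $M$ above a constant, this shows that
\begin{equation}\label{eq:spike}
\|u\|_2^2\lesssim M\ \text{ and }\ |u(0)|\gtrsim M\qquad\text{imply}\qquad\|u^{(l)}\|_2^2\gtrsim M^{2l+1}.
\end{equation}

\item[(F4)] A trigonometric polynomial $f$ of degree at most $J\geq1$ satisfies $\|f\|_{H^t}\lesssim J^t\|f\|_2$. Multiplication by a smooth function is bounded on $H^t$, and the spaces $H^t$ form an interpolation scale.

\item[(F5)] A Gaussian vector $\zeta$ in a Hilbert space, centered or not, satisfies $\EE\|\zeta\|^4\le3(\EE\|\zeta\|^2)^2$. By the Paley--Zygmund inequality, $\PP(\|\zeta\|^2\ge\EE\|\zeta\|^2/2)\ge1/12$.

\item[(F6)] Among polynomials $P$ of degree at most $m$, the maximum of $P(0)^2/\int_0^1P^2$ is $(m+1)^2$, and the squared coefficients of $P$ sum to at most $C^m\int_0^1P^2$. Every $f\in H^\beta$ lies within $L_2$ distance $C(m+1)^{-\beta}\|f\|_{H^\beta}$ of such a polynomial.
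\end{itemize}

The last lemma shows that a squared exponential prior whose length scale does not shrink behaves like polynomial regression.

\begin{lemma}\label{lem:flat}
Let $K(x)=\exp(-\theta^2x^2)$ with $0<\theta\le\theta_0$, and let $\lambda>0$. Put $w_j=(2\theta^2)^j/(\lambda\,j!)$. Let $m$ be the largest $j$ with $w_j\ge1$, or $m=0$ if there is none. Then $N\asymp m+1$, $M\asymp(m+1)^2$, and Assumptions (A) and (B) hold. The constants depend on the prior only through $\theta_0$.
\end{lemma}

\subsection{Proof of the auxiliary lemma}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
Let $\phi(x)=e^{-\theta^2x^2}$. Since $G(x-y)=\phi(x)\phi(y)\sum_jw_jx^jy^j$, the elements of $\bbH$ are
\begin{equation}\label{eq:series}
h(x)=\phi(x)\sum_{j\ge0}c_jx^j,\qquad\|h\|_\bbH^2=\sum_jc_j^2/w_j .
\end{equation}
On $[0,1]$, the functions $\phi$ and $1/\phi$ and each of their derivatives are bounded uniformly in $\theta\le\theta_0$. Let $E_m$ be the space of products of $\phi$ with polynomials of degree at most $m$.

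We have $w_j<1$ for $j>m$, and $w_{j+1}/w_j=2\theta^2/(j+1)\le1/2$ for $j\ge4\theta_0^2$. So $\sum_{j>m}w_j\lesssim1$. Projecting onto $E_m$ and using $\Gamma\le I$ and $\Gamma\le L_G$ gives $N\lesssim m+1$. The terms with $j>m$ in \eqref{eq:series} have supremum norm $\lesssim\|h\|_\bbH$. By (F6), $|h(0)|^2\lesssim(m+1)^2B(h,h)$, so $M\lesssim(m+1)^2$.

If $m$ is bounded, the lower bounds and Assumption (B) are trivial. Let $m$ be large. For $j\le m/2$,
\[
w_j=w_m\frac{m!}{j!}(2\theta^2)^{j-m}\ge(m/2)^{m/2}\max\{1,2\theta_0^2\}^{-m}.
\]
By (F6), every $h\in E_{\lfloor m/2\rfloor}$ therefore satisfies $\|h\|_\bbH^2\le2^{-m}\|h\|_2^2$. On this subspace $B(h,h)\le2\|h\|_2^2$, which gives $N\gtrsim m$ and, by (F6), $M\gtrsim m^2$. For $f\in\F$, approximate $f/\phi$ by a polynomial of degree at most $m/2$. This gives $b^2\lesssim m^{-2\beta}+2^{-m}$, which is Assumption (B).

It remains to check Assumption (A). If $W(0)\ge e$, then \eqref{eq:gauss} and Lemma~\ref{lem:lower}(a) give $\tau_k\asymp\tau_0^{2k+1}\lesssim N^{2k+1}$. Otherwise $\tau_k\lesssim\theta^{2k+1}\lesssim1$.
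\end{proof}

\begin{thebibliography}{99}
\bibitem[Aronszajn(1950)]{aronszajn} Aronszajn, N. (1950). Theory of reproducing kernels. \emph{Trans. Amer. Math. Soc.}, 68:337--404.
\bibitem[Avron et~al.(2019)]{avron} Avron, H., Kapralov, M., Musco, C., Musco, C., Velingker, A., and Zandieh, A. (2019). A universal sampling method for reconstructing signals with simple Fourier transforms. In \emph{Proceedings of STOC 2019}.
\bibitem[Barthelm\'e et~al.(2023)]{barthelme} Barthelm\'e, S., Amblard, P.-O., Tremblay, N., and Usevich, K. (2023). Gaussian process regression in the flat limit. \emph{Ann. Statist.}, 51. arXiv:2201.01074.
\bibitem[Blanchard and M\"ucke(2018)]{blanchard} Blanchard, G. and M\"ucke, N. (2018). Optimal rates for regularization of statistical inverse learning problems. \emph{Found. Comput. Math.}, 18:971--1013.
\bibitem[Canuto and Quarteroni(1982)]{canuto} Canuto, C. and Quarteroni, A. (1982). Approximation results for orthogonal polynomials in Sobolev spaces. \emph{Math. Comp.}, 38:67--86.
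\bibitem[Denisov(2006)]{denisov} Denisov, S.~A. (2006). Continuous analogs of polynomials orthogonal on the unit circle and Krein systems. \emph{Int. Math. Res. Surv.} arXiv:0908.4049.
\bibitem[Dolera et~al.(2026)]{dolera} Dolera, E., Favaro, S., and Giordano, M. (2026). Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130.
\bibitem[Erd\'elyi(2016)]{erdelyi} Erd\'elyi, T. (2016). Inequalities for exponential sums. arXiv:1602.02315.
\bibitem[Fischer and Steinwart(2020)]{fischer} Fischer, S. and Steinwart, I. (2020). Sobolev norm learning rates for regularized least-squares algorithms. \emph{J. Mach. Learn. Res.}, 21(205):1--38.
\bibitem[Gohberg and Krein(1970)]{gohberg} Gohberg, I.~C. and Krein, M.~G. (1970). \emph{Theory and Applications of Volterra Operators in Hilbert Space}. American Mathematical Society.
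\bibitem[Holsclaw et~al.(2013)]{holsclaw} Holsclaw, T., Sans\'o, B., Lee, H.~K.~H., Heitmann, K., Habib, S., Higdon, D., and Alam, U. (2013). Gaussian process modeling of derivative curves. \emph{Technometrics}, 55:57--67.
\bibitem[Hou and Li(2026)]{hou} Hou, Y. and Li, Y. (2026). Kernel ridge regression over H\"older classes: function and derivative losses. arXiv:2607.26065.
\bibitem[Kailath et~al.(1978)]{kailath} Kailath, T., Ljung, L., and Morf, M. (1978). Generalized Krein--Levinson equations for efficient calculation of Fredholm resolvents of non-displacement kernels. In \emph{Topics in Functional Analysis}. Academic Press.
\bibitem[Karvonen and Oates(2026)]{karvonen} Karvonen, T. and Oates, C.~J. (2026). Why not to use the Gaussian kernel. arXiv:2608.26974.
\bibitem[Liu and Li(2022)]{liu22} Liu, Z. and Li, M. (2022). Optimal plug-in Gaussian processes for modeling derivatives. arXiv:2210.11626.
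\bibitem[Liu and Li(2023)]{liu23} Liu, Z. and Li, M. (2023). On the estimation of derivatives using plug-in kernel ridge regression estimators. \emph{J. Mach. Learn. Res.}, 24(266):1--37.
\bibitem[Rice and Rosenblatt(1983)]{rice} Rice, J. and Rosenblatt, M. (1983). Smoothing splines: regression, derivatives and deconvolution. \emph{Ann. Statist.}, 11:141--156.
\bibitem[Stein(1999)]{stein} Stein, M.~L. (1999). \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer.
\bibitem[Stone(1982)]{stone} Stone, C.~J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.}, 10:1040--1053.
\bibitem[van der Vaart and van Zanten(2009)]{vdv} van der Vaart, A.~W. and van Zanten, J.~H. (2009). Adaptive Bayesian estimation using a Gaussian random field with inverse gamma bandwidth. \emph{Ann. Statist.}, 37:2655--2675.
\bibitem[Yoo and Ghosal(2016)]{yoo} Yoo, W.~W. and Ghosal, S. (2016). Supremum norm posterior contraction and credible sets for nonparametric multivariate regression. \emph{Ann. Statist.}, 44:1069--1102.
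\bibitem[Yovits and Jackson(1955)]{yovits} Yovits, M.~C. and Jackson, J.~L. (1955). Linear filter optimization with game theory considerations. \emph{IRE National Convention Record}, part 4, 193--199.
\end{thebibliography}

\end{document}
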